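\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hU}{\widehat U}
\newcommand{\hS}{\widehat S}

\begin{document}
\title{Selecting Useful Panels for Weak Factor Analysis: Optimal Rates and a Computational Barrier to Knowledge Transfer}
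\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Auxiliary panels can sharpen the estimation of weak factors, provided that one knows which panels to use. We study the case in which an unknown set of $m$ among $K$ panels is informative for the target and the other panels are arbitrary. For Gaussian errors, and $m$ at most the number $N$ of units, we determine the minimax rate for the target loading space up to logarithmic factors. It is the rate of an oracle that knows the informative set, plus a parametric term. Neither a separation between the two kinds of panels nor a consistent target-only estimator is needed. We then determine the best rate attainable in polynomial time. It has one additional term, and it is available only above an explicit signal threshold. An adaptive estimator attains this rate. Under conjectures of planted clique type, no polynomial-time estimator improves on it by a power of $N$, and none is consistent when the signal is a power of $N$ below the threshold. Selection is therefore essentially free when the source factors are strong and $K\le N$. When the source factors are weak too, adding useless panels can make an easy problem intractable without changing its minimax rate.

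\section{Introduction}

Factor models summarize a large panel by a few latent series. Principal component analysis (PCA) has been the standard way of fitting them since Bai and Ng (2002) and Stock and Watson (2002). PCA loses accuracy when the factors are weak, that is, when a loading vector has squared norm of order $N^\alpha$ with $\alpha<1$ (Onatski, 2012; Bai and Ng, 2023). One remedy is to borrow information from other panels. Such panels are plentiful, but usually only some of them resemble the target, and the analyst does not know which.

\subsection{Closely Related Work}

Transfer learning for factor models and PCA was developed by Duan et al.\ (2024), Li et al.\ (2024) and He et al.\ (2025). The last paper is our starting point. Its TransPCA estimator averages the estimated loading projections of the informative panels. When the informative set is unknown, He et al.\ optimize a nonconvex selection criterion, and they prove that the oracle estimator is a \emph{local} maximizer. This requires strong source factors, a gap between informative and uninformative panels, and a target long enough to be estimated consistently by itself.

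Later work has sharpened other parts of the theory. Ma et al.\ (2026) give minimax rates for subspace transfer from one source and analyze two ways of aggregating several sources. Yang and Ma (2025), Song et al.\ (2026) and Agterberg (2026) study a subspace shared by all the matrices, the last also from a computational viewpoint. For a fixed number of correlated views, Du et al.\ (2026) and Yang et al.\ (2026) show that spectral methods reach the information-theoretic threshold. In regression, Li et al.\ (2022) aggregate candidate informative sets, and Tian et al.\ (2023) tolerate a small fraction of outlying tasks. These results leave open the case of many panels, most of them useless or misleading. \textbf{\textit{Can the oracle rate be attained without knowing the informative panels, and can this be done in polynomial time?}}

Our answer draws on ideas from theoretical computer science. Producing a list of candidates and checking it on trusted data is the semi-verified learning of Charikar et al.\ (2017); see also the filters of Diakonikolas et al.\ (2018). Alternating spectral projection with distance-based grouping goes back to Vempala and Wang (2004), and the energy increment argument is in the style of Frieze and Kannan (1999). Hardness reductions from planted clique were introduced to statistics by Berthet and Rigollet (2013). We use the Gaussianization of Ma and Wu (2015) and a variant of the reflection cloning of Brennan et al.\ (2018). For clustering Gaussian vectors, Even et al.\ (2024) prove low-degree lower bounds at the separation that corresponds to the extra term in our polynomial-time rate.

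\subsection{Contributions}

Let the target and the informative sources have lengths $T_0,T$ and factor strengths $\lambda_0,\lambda$. Put
\begin{equation}\label{eq:levels}
\sigma_0^2=\frac1{T_0\lambda_0},\qquad \sigma^2=\frac1{T\lambda},\qquad \beta=\min\Big\{1,\frac{\sqrt K}{m}\Big\},
\end{equation}
and let $\varepsilon$ bound the discrepancy between the target and an informative source. Target-only PCA has squared error of order $N\sigma_0^2$.

Firstly, we show that the minimax rate is
\begin{equation}\label{eq:psi}
\psi=\min\Big\{1,\ N\sigma_0^2,\ \varepsilon^2+\frac{N\sigma^2}{m}+\sigma_0^2\Big\}.
\end{equation}
The term $\sigma_0^2$ is the whole statistical price of selection, even when the fraction $m/K$ is polynomially small. Secondly, we construct a polynomial-time estimator that attains
\begin{equation}\label{eq:psipoly}
\psi_{\rm poly}=\min\Big\{1,\ N\sigma_0^2,\ \varepsilon^2+\frac{N\sigma^2}{m}+\sigma_0^2+\beta\sqrt N\sigma^2\Big\}
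\end{equation}
when $T\lambda^2$ exceeds $N\beta^2$ by a logarithmic factor. It adapts to $m$, $\varepsilon$ and the strengths. Thirdly, we prove by reduction that both the additional term and the threshold are unavoidable in polynomial time. The first two results are unconditional. The third rests on Assumption~\ref{as:pc}.

\subsection{Organization and Notational Remarks}

Section~\ref{sec:model} gives the model and the estimator, and Section~\ref{sec:theory} gives the rates. Section~\ref{sec:search} describes the selection routine. Section~\ref{sec:hard} contains the computational lower bounds, and Section~\ref{sec:concl} concludes. All proofs are in the Appendix.

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\langle A,B\rangle=\tr(A^\top B)$. The projector onto a subspace $\cV$, or onto the column space of a matrix $\cV$, is $P_\cV$, and $P_\cV^\perp=I-P_\cV$. Throughout, $\ell=\log N$ and $N$ is large. Constants $c,C$ depend only on the fixed constants of the model.

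The symbols $\lesssim$ and $\ll$ absorb powers of $\ell$. Thus $x\lesssim y$ means $x\le\ell^Cy$ for some $C$. In a hypothesis, $x\ll y$ means $x\le\ell^{-C}y$ with $C$ sufficiently large. In a conclusion, it means that this holds with $C$ as large as we wish, once the exponents in the hypotheses are large enough. An event holds with overwhelming probability (w.o.p.) if it fails with probability $O(N^{-A})$ for every fixed $A$. Polynomially many such events can be intersected.

\section{Model Setup and Methodology}\label{sec:model}

\subsection{Model setup}

We observe a target panel $X^{(0)}\in\R^{T_0\times N}$ and source panels $X^{(1)},\dots,X^{(K)}\in\R^{T\times N}$, with
\[
X^{(k)}=\Theta_k+E^{(k)},\qquad \Theta_k=F^{(k)}\Lambda^{(k)\top}.
\]
The \emph{strengths} of panel $k$ are the nonzero eigenvalues of $\Theta_k^\top\Theta_k$ divided by the length of the panel. Its loading space $\cM_k$ is the row space of $\Theta_k$, and $P_k=P_{\cM_k}$. The target has $s$ factors. An estimator $\hU\in\R^{N\times s}$ of $\cM_0$ has orthonormal columns. As in He et al.\ (2025), its loss is
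\[
\cD^2(\hU)=1-s^{-1}\tr(P_{\hU}P_0).
\]

\subsection{The search-and-validate procedure}

The procedure uses three devices.

\textbf{Independent copies.} Given $X=\Theta+E$, draw $J-1$ independent standard Gaussian matrices and mix them with $X$ by a $J\times J$ orthogonal matrix whose first column is constant. This gives $J$ independent copies of the form $\Theta/\sqrt J+E'$. We always take $J\lesssim1$. A \emph{fresh} copy is one that has not been used before.

\textbf{Search.} The routine $\mathrm{Search}(m',\mu,\theta)$ of Section~\ref{sec:search} takes $K$ panels and returns $K$ subspaces of bounded dimension. If $m'$ of the panels have a direction in common, one of the subspaces is correlated with that direction. The routine has an exhaustive version and a polynomial-time version.

\textbf{Residual panels.} These isolate the error of a current estimate $\hU$. Let $Q_k\in\R^{N\times r'}$ have orthonormal columns; we call it an instrument. Take fresh copies $X,X',X''$ of source $k$, let $\widehat F$ be an orthonormal basis for the columns of $XQ_k$, and put
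\begin{equation}\label{eq:resid}
B_k=(Q_k^\top X'^\top\widehat F)^{-1}Q_k^\top\hU,\qquad R_k=\hU-X''^\top\widehat FB_k .
\end{equation}
Given $X$ and $X'$, the noise in $R_k$ has independent $N(0,B_k^\top B_k)$ rows. Fix a level $\rho>0$. If $\|B_k\|\le\rho$, add independent $N(0,\rho^2I-B_k^\top B_k)$ rows, divide by $\rho$ and transpose. Otherwise use a matrix of pure noise. Either way we get an $s\times N$ panel with standard Gaussian noise.

Algorithm~\ref{alg:main} combines these devices. Its inputs $s,r,\kappa,C_0$ are the constants in the assumptions below. The grid $\mathcal G$ consists of the powers of two in $[N^{-3C_0},N^{3C_0}]$, and $\theta>0$ is a small constant determined by $s,r,\kappa,C_0$. We call the output $\hU_{\rm ex}$ or $\hU_{\rm poly}$ according to the version of Search.

\begin{algorithm}[h]
\caption{Search-and-validate PCA}\label{alg:main}
\begin{algorithmic}[1]
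\STATE Let $\hU$ be the leading $s$ right singular vectors of a copy of the target.
\FOR{$\lceil\ell^2\rceil$ rounds, each using fresh copies}
\STATE Apply Search to the sources, for all $m'\le\min\{N,K\}$ and $\mu\in\mathcal G$.
\STATE Do the same for the residual panels, for all $\rho\in\mathcal G$ and each choice of instruments: $Q_k=\hU$, or the leading $r'$ right singular vectors of a copy of source $k$, for $r'=s,\dots,r$.
\STATE Form the candidates $\operatorname{span}(\hU)+\cV$, where $\cV$ is $\{0\}$ or a subspace returned by Search.
\STATE Replace $\hU$ by the maximizer of $\|X^{(0)}U\|_F$ over all orthonormal $U\in\R^{N\times s}$ whose span lies in a candidate.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\section{Theoretical Results}\label{sec:theory}

Fix integers $1\le s\le r$ and constants $\kappa\in(0,1/2]$ and $C_0\ge2$.

\begin{assumption}[Errors]\label{as:err}
The matrices $\Theta_k$ are deterministic. All entries of all the $E^{(k)}$ are independent $N(0,1)$.
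\end{assumption}

\begin{assumption}[Target]
The matrix $\Theta_0$ has rank $s$ and strengths in $[\lambda_0,C_0\lambda_0]$.
\end{assumption}

\begin{assumption}[Informative panels]\label{as:inf}
There is a set $\cA\subset\{1,\dots,K\}$ of size $m$ such that each $\Theta_k$, $k\in\cA$, has rank between $s$ and $r$ and strengths in $[\lambda,C_0\lambda]$, and
\[
\max_{k\in\cA}\|P_k^\perp P_0\|\le\varepsilon,\qquad
\frac1m\sum_{k\in\cA}\|P_kx\|^2\le1-\kappa\quad\text{for every unit vector }x\perp\cM_0 .
\]
\end{assumption}

\begin{assumption}[Scaling]\label{as:scale}
We have $s\le T_0\le T$, $1\le\lambda_0\le\lambda$, $m\le N$ and $K,T,\lambda\le N^{C_0}$.
\end{assumption}

Let $\cP$ be the class of all signals satisfying these assumptions. Nothing is assumed about the panels outside $\cA$. They may have any rank and strength, may agree with each other, and may be arbitrarily close to the target. The factors are unrestricted, so random, serially dependent factors are covered by conditioning. Assumption~\ref{as:inf} plays the role of Assumption 5 in He et al.\ (2025). It allows informative panels to have private factors, provided that these do not all point in one direction. The restriction $m\le N$ marks the point at which $N\sigma^2/m$ has fallen to at most $\sigma_0^2$.

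\begin{theorem}[Minimax rate]\label{th:stat}
Let Assumptions~\ref{as:err}--\ref{as:scale} hold. There are constants $c,C>0$ such that, for large $N$:
\begin{enumerate}
\item[(a)] if $r=s$ or $T\lambda\ge\ell^CN$, then $\sup_\cP\E\,\cD^2(\hU_{\rm ex})\le\ell^C\psi$;
\item[(b)] if $K\ge2m$, every estimator satisfies $\sup_\cP\E\,\cD^2(\hU)\ge c\psi$.
\end{enumerate}
\end{theorem}

The condition in (a) says that the informative panels either have no private factors or can each be estimated alone. The proof of (b) shows that $\min\{1,N\sigma_0^2,\varepsilon^2+N\sigma^2/m\}$ is a lower bound even when $\cA$ is known. Not knowing $\cA$ therefore costs at most $\sigma_0^2$, which is $N$ times smaller than the target-only error.

\begin{theorem}[Polynomial-time rate]\label{th:poly}
The estimator $\hU_{\rm poly}$ is computable in polynomial time. Under Assumptions~\ref{as:err}--\ref{as:scale} there is a constant $C$ such that, for large $N$, $\sup_\cP\E\,\cD^2(\hU_{\rm poly})\le\ell^CN\sigma_0^2$. If in addition $r=s$ or $T\lambda\ge\ell^CN$, and
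\begin{equation}\label{eq:thresh}
T\lambda^2\ge\ell^CN\beta^2,
\end{equation}
then $\sup_\cP\E\,\cD^2(\hU_{\rm poly})\le\ell^C\psi_{\rm poly}$.
\end{theorem}

The first bound excludes negative transfer up to logarithmic factors. Condition \eqref{eq:thresh} has a simple reading. It holds if one informative panel is above the spectral detection threshold, $T\lambda^2\gg N$. It also holds if the shared factor is above that threshold after all $K$ panels are pooled, $m^2T\lambda^2/K\gg N$.

If $K\le N$ or $m\le\sqrt N$, then $\beta\sqrt N\le N/m$ and $\psi_{\rm poly}\le2\psi$. For the strong sources considered by He et al.\ (2025), this gives the following.

\begin{corollary}\label{cor}
Let $\lambda=N$, $\lambda_0=N^\alpha$ with $\alpha\in[0,1]$, $T\gg1$ and $K\le N$. Under Assumptions~\ref{as:err}--\ref{as:scale},
\[
\sup_\cP\E\,\cD^2(\hU_{\rm poly})\lesssim\min\Big\{1,\ \frac{N^{1-\alpha}}{T_0},\ \varepsilon^2+\frac1{mT}+\frac1{T_0N^\alpha}\Big\}.
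\]
For $K\ge2m$ this is the minimax rate up to logarithmic factors.
\end{corollary}

\begin{remark}
He et al.\ (2025) require $N^{1-\alpha}/\sqrt{T_0}\to0$ and separated sources. Corollary~\ref{cor} needs no separation, and all it asks of the target for consistency is $T_0N^\alpha\gg1$. Their assumptions on the errors, on the other hand, are weaker than ours.
\end{remark}

\section{Useful Dataset Selection}\label{sec:search}

This section describes Search. Its input consists of panels $Y_k=\Theta_k+E_k\in\R^{n\times N}$, $k\le K$, with arbitrary deterministic means and independent standard Gaussian noise. Write $S_k=\Theta_k^\top\Theta_k$. We call panel $k$ \emph{$(\mu,\theta)$-aligned} with a unit vector $w$ if
\[
\tr S_k\le\mu\qquad\text{and}\qquad w^\top S_kw\ge\theta\mu .
\]
Search splits its input into $O(\ell)$ copies and divides $\mu$ accordingly. Below, $\mu$ and $\Theta_k$ refer to one copy. The symbol $\hS_k$ denotes $Y_k^\top Y_k-nI$, and primes indicate different fresh copies.

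The basic step, $\mathrm{Extract}(m,\mu,\theta)$, assigns a subspace $\cU_k$ to each panel. The default is $\cU_k=\{0\}$.

\medskip\noindent
\textbf{Exhaustive version (peeling).} Set $h=\lceil m/2\rceil$ and $\cI=\{1,\dots,K\}$. Compute $\hS_k$ and $\hS_k'$ once. While $|\cI|\ge h$, do the following.
\begin{enumerate}
\item Find a set $\cB\subset\cI$ of size $h$ and a unit vector $v$ that maximize $\sum_{k\in\cB}v^\top\hS_kv$.
\item Delete from $\cI$ the index $k$ that maximizes $v^\top\hS_k'v$, and set $\cU_k=\operatorname{span}(v)$.
\end{enumerate}

\noindent
\textbf{Polynomial-time version (halving and neighbours).} Start with $\cZ=\R^N$. At each step, $d=\dim\cZ$ and all panels are restricted to $\cZ$.
\begin{enumerate}
\item While $d>1$ and $\sqrt{nd}>\mu/\ell^{10}$, take two fresh copies, let $\cI=\{k:\tr\hS_k\le2\mu+\ell^3\sqrt{nd}\}$, and replace $\cZ$ by the span of the leading $\lfloor d/2\rfloor$ eigenvectors of $\sum_{k\in\cI}\hS_k'$.
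\item Put $\theta'=\theta/4$, $m'=\lceil m/2\rceil$, $h=\lceil\theta'^2m'/4\rceil$ and $q=\lceil320/\theta'^2\rceil$. Take four fresh copies and let $\cI=\{k:\tr\hS_k\le2\mu\}$. If $|\cI|\ge h$, then for each $j\in\cI$ let $\cB_j$ contain the $h$ indices $k\in\cI$ with the largest $\langle\hS_j',\hS_k''\rangle$. Let $\cU_j$ be the span of the leading $\min\{q,d\}$ eigenvectors of $\sum_{k\in\cB_j}\hS_k'''$.
\end{enumerate}

Extract may return a direction that panel $k$ shares with uninformative panels. Search therefore removes what has been found from each panel and repeats.

\begin{algorithm}[h]
\caption{$\mathrm{Search}(m,\mu,\theta)$}
\begin{algorithmic}[1]
\STATE Set $c_\theta=(\theta/4)^2/1600$ and $\cV_k=\{0\}$ for all $k$.
\FOR{$i=0,1,\dots,\lfloor1/c_\theta\rfloor$}
\STATE Take fresh copies and replace each $Y_k$ by $Y_kP^\perp_{\cV_k}+E'P_{\cV_k}$, where $E'$ is new Gaussian noise.
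\STATE Run $\mathrm{Extract}(\lceil c_\theta^im\rceil,\mu,\theta/4)$ and replace $\cV_k$ by $\cV_k+\cU_k$.
\ENDFOR
\STATE Return $\cV_1,\dots,\cV_K$.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{pr:search}
Fix $\theta\in(0,1]$, and let $K,n\le N^{O(1)}$ and $m\le N$. Suppose that $m$ panels are $(\mu,\theta)$-aligned with a fixed unit vector $w$, and that
\begin{align}
\mu&\gg N/m+\sqrt{nN/m}&&\text{for the exhaustive version},\label{eq:E}\\
\mu&\gg N/m+\beta\sqrt{nN}&&\text{for the polynomial-time version}.\label{eq:P}
\end{align}
Then the subspaces $\cV_k$ have bounded dimension, and w.o.p.\ $\max_k\|P_{\cV_k}w\|\ge\sqrt\theta/2$.
\end{proposition}

The difference between $\psi$ and $\psi_{\rm poly}$ comes from the difference between \eqref{eq:E} and \eqref{eq:P}. We apply the proposition with $n=T$ to reach a small constant error, and with $n=s$ to go from there to the final rate.

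\section{Computational Limits}\label{sec:hard}

Real arithmetic and Gaussian draws have unit cost; see Ma and Wu (2015) for the usual discretization. Sequences of problem parameters are assumed to be computable in polynomial time.

\begin{assumption}[Planted block conjecture]\label{as:pc}
Fix $\gamma>0$ and an order $g\in\{2,3\}$. Let $n_1,\dots,n_g$ lie between two positive powers of $N$, and let $1\le p_i\le n_i^{1/2-\gamma}$. Under the null hypothesis an $n_1\times\dots\times n_g$ array has independent Bernoulli$(1/2)$ entries. Under the alternative a uniformly random $p_1\times\dots\times p_g$ subarray is then set to one. No randomized polynomial-time test has error probabilities summing to at most $1/2$ for infinitely many $N$.
\end{assumption}

Order two is the bipartite planted clique conjecture of Brennan and Bresler (2020). Order three is a version with unequal parts of the hypergraphic planted clique conjecture used by Zhang and Xia (2018) and Luo and Zhang (2022). We do not derive it from the version with equal parts. Remark~\ref{rm:ld} checks that it passes the standard low-degree test.

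\begin{theorem}[Computational barrier]\label{th:hard}
Fix $\delta>0$. Let Assumptions~\ref{as:err}--\ref{as:scale} hold, with $K,T_0\ge N^\delta$ and $m=o(K)$. Let $\hU$ be any randomized polynomial-time estimator.
\begin{enumerate}
\item[(a)] Under Assumption~\ref{as:pc} of order two, $\sup_\cP\E\,\cD^2(\hU)\ge N^{-\delta}\psi_{\rm poly}$ for all large $N$.
\item[(b)] Under Assumption~\ref{as:pc} of order three, if $T\lambda^2\le N^{1-\delta}\beta^2$, then $\sup_\cP\E\,\cD^2(\hU)\ge1/(8s)$ for all large $N$.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{th:poly}, this identifies the polynomial-time rate up to a factor $N^{o(1)}$, on both sides of the threshold $T\lambda^2=N\beta^2$.

\begin{remark}[Useless panels can destroy consistency]
Take $r=s$, $\varepsilon=0$, $\lambda=\lambda_0=N^{0.1}$, $T=T_0=N^{0.7}$ and $m=N^{0.3}$. The minimax rate is $N^{-0.1}$ for every polynomial $K\ge2m$. For $K\le N^{0.5-\delta}$ it is attained in polynomial time. For $K\ge N^{0.5+\delta}$, Theorem~\ref{th:hard}(b) rules out even consistency in polynomial time.

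Strong sources do not always remove the gap. Take $\varepsilon=0$, $\lambda=N$, $\lambda_0=N^{0.9}$, $T=T_0\ge N^\delta$, $m=N$ and $K=N^2$. Then $\psi$ is of order $N^{-0.9}/T$, while $\psi_{\rm poly}$ is of order $N^{-0.5}/T$.
\end{remark}

\begin{remark}\label{rm:ld}
In the testing problem of Assumption~\ref{as:pc}, the likelihood ratio projected onto polynomials of degree at most $D$ has squared norm $1+\E\sum_{j=1}^D\binom Ij$. Here $I$ is the number of cells common to two independent planted blocks. The largest of the $g$ coordinatewise overlaps equals $x\ge1$ with probability at most $3N^{-cx}$. The sum is then at most $\min\{2^{x^3},x^{3D}\}$, which is at most $N^{cx/2}$ for $D\le\ell^{1.4}$. The squared norm therefore tends to one.
\end{remark}

\section{Conclusions}\label{sec:concl}

We have determined the statistical and, conditionally, the computational cost of not knowing which auxiliary panels are informative. The statistical cost is one parametric term. The computational cost is negligible when each source can be estimated alone and $K\le N$. Otherwise it can be a power of $N$, or the loss of consistency.

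Several questions remain. Our copies use Gaussian errors of known variance, and we take the target strengths to be of one order. We have not found the rate when the informative panels have private factors and are too weak to be estimated individually, nor the polynomial-time rate for $m>N$. Finally, the constants and logarithmic factors in our procedure are large. It establishes what is attainable, and a practical implementation would need further work.

\appendix
\section{Proofs}

\subsection{Two lemmas}

Let $E$ be an $n\times d$ standard Gaussian matrix. With probability at least $1-2e^{-x^2/2}$, every unit vector $v$ satisfies $|\,\|Ev\|-\sqrt n\,|\le\sqrt d+x$ (Davidson and Szarek, 2001, Theorem II.13). Hence, for $t\ge d$ and a fixed $n\times d$ matrix $\Theta$, with probability at least $1-4e^{-t}$,
\begin{equation}\label{eq:gauss}
\|E^\top E-nI\|\le C(\sqrt{nt}+t),\qquad\|P_\Theta E\|\le C\sqrt t .
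\end{equation}
The second bound holds because $\Theta$ has rank at most $d$.

\begin{lemma}\label{le:conc}
Let $Y=\Theta+E$ be $n\times d$, let $S=\Theta^\top\Theta$ and $\hS=Y^\top Y-nI$, and let $t\ge d$. With probability at least $1-4e^{-t}$,
\[
\tfrac12S-\tau I\preceq\hS\preceq\tfrac32S+\tau I,\qquad\tau=C(\sqrt{nt}+t).
\]
\end{lemma}

\begin{proof}
For a unit vector $v$, we have $v^\top(\hS-S)v=2\langle\Theta v,P_\Theta Ev\rangle+v^\top(E^\top E-nI)v$. Apply \eqref{eq:gauss} and $2xy\le x^2/2+2y^2$.
\end{proof}

We apply this lemma to stacks of panels, to vectors $Yv$, and to vectorized panels. In the last case it gives, w.o.p., $\frac12\tr S-\ell^3\sqrt{nd}\le\tr\hS\le\frac32\tr S+\ell^3\sqrt{nd}$.

\begin{lemma}\label{le:val}
Let $X=\Theta+E$ be $n\times N$, where $\Theta$ has rank $s'\le r$ and nonzero singular values at least $\sqrt{n\lambda'}$, with $\lambda'\gtrsim1$. Put $L(P)=\|\Theta(I-P)\|_F^2$. Fix polynomially many subspaces $\cW_j$ with dimensions in $[s',d]$. Let $\widehat P$ maximize $\|XP\|_F$ over the rank-$s'$ projectors whose range lies in some $\cW_j$. Then w.o.p.
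\[
L(\widehat P)\le(1+\ell^{-2})\min_jL(P_{\cW_j})+\ell^Cd .
\]
\end{lemma}

\begin{proof}
Let $j_*$ attain the minimum. Choose a rank-$s'$ projector $P_*$ whose range lies in $\cW_{j_*}$ and contains the rows of $\Theta P_{\cW_{j_*}}$. Then $L(P_*)=L(P_{\cW_{j_*}})$. Put $D=\widehat P-P_*$ and $Z=L(\widehat P)+L(P_*)$. Since $\tr D=0$, maximality gives
\[
L(\widehat P)-L(P_*)\le2\langle\Theta D,E\rangle+\langle D,E^\top E-nI\rangle .
\]
The matrix $D$ has rank at most $2r$, satisfies $\|D\|\le1$, and is supported on some $\cW_j+\cW_{j_*}$. Also $\|\Theta D\|_F\le\sqrt{2Z}$. Comparing both projectors with the projector onto the row space of $\Theta$ gives $\|D\|_F\le2\sqrt{Z/(n\lambda')}$.

Apply \eqref{eq:gauss} on every $\cW_j+\cW_{j_*}$ with $t=2d+\ell^2$. The right side is then at most
\[
C\sqrt{Zt(1+1/\lambda')}+Ct\le\tfrac13\ell^{-2}Z+\ell^Cd .
\]
Rearranging proves the lemma.
\end{proof}

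Taking the single subspace $\R^N$ shows that ordinary PCA has $L(\widehat P)\lesssim N$.

\subsection{Proof of Proposition~\ref{pr:search}}

Since $\beta\ge m^{-1/2}$, condition \eqref{eq:P} implies \eqref{eq:E}. Since $m\le N$, both imply $\mu\gg\sqrt n$.

\begin{lemma}\label{le:ext}
Let $\cC$ be a set of $m$ panels that are $(\mu,\theta)$-aligned with $w$. Assume \eqref{eq:E} or \eqref{eq:P}, according to the version of Extract, and put $c_1=\theta^2/1600$. Then w.o.p.\ at least $c_1m$ members of $\cC$ satisfy $\|\Theta_kP_{\cU_k}\|_F^2\ge c_1\mu$.
\end{lemma}

\begin{proof}[Proof for the exhaustive version]
Apply Lemma~\ref{le:conc} to every stack of $h$ panels, with $t=N+h\log K+\ell^2\lesssim N$. W.o.p.\ it holds for all stacks at once, with
\[
\tau\lesssim\sqrt{hnN}+N\ll h\mu .
\]

We also need the lemma for $Y_k'v$, whenever $k\in\cI$ and $v$ is the direction of the current step. Fix $k$, and consider the run in which $k$ is exempt from deletion. Its directions do not depend on $Y_k'$. They coincide with those of the actual run up to and including the step at which $k$ is deleted. A union bound over $k$ and the at most $K$ steps therefore gives, w.o.p.,
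\[
\tfrac12v^\top S_kv-\tau'\le v^\top\hS_k'v\le\tfrac32v^\top S_kv+\tau',\qquad\tau'\lesssim\sqrt n\ll\mu,
\]
at every step and for every $k\in\cI$.

Consider a step at which $|\cC\cap\cI|\ge h$. The maximum in the scan is at least $h\theta\mu/2-\tau$. The selected pair $(\cB,v)$ therefore has $\sum_{k\in\cB}v^\top S_kv\ge h\theta\mu/4$. Hence some $k\in\cI$ has $v^\top\hS_k'v\ge\theta\mu/8-\tau'$, and the deleted panel has $v^\top S_kv\ge\theta\mu/13$. At least $m-h+1\ge m/2$ members of $\cC$ are deleted at such steps.
\end{proof}

\begin{proof}[Proof for the polynomial-time version]
\emph{Halving.} If $\beta=1$, then \eqref{eq:P} shows that no halving takes place. Otherwise $m\mu\gg N+\sqrt{KnN}$. Consider one halving step, so that $\mu<\ell^{10}\sqrt{nd}$, and restrict all matrices to the current $\cZ$.

By the trace form of Lemma~\ref{le:conc}, w.o.p.\ $\cC\subset\cI$ and $\tr S_k\lesssim\sqrt{nd}$ for all $k\in\cI$. Put $M=\sum_{k\in\cI}S_k$. Its eigenvalue of index $\lfloor d/2\rfloor+1$ is at most
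\[
2\tr M/d\lesssim K\sqrt{n/d}\lesssim Kn/\mu .
\]
Apply Lemma~\ref{le:conc} to the stack of the panels in $\cI$. Every unit vector $x$ in the discarded part of $\cZ$ then satisfies
\[
\sum_{k\in\cC}\|\Theta_kx\|^2\le x^\top Mx\lesssim Kn/\mu+\sqrt{KnN}+N\ll m\mu .
\]
The last step uses $\mu^2\gg KnN/m^2\ge Kn/m$, which holds because $m\le N$.

There are at most $\log_2N$ steps. Let $w_*$ be the projection of $w$ onto the final $\cZ$. The triangle inequality over the steps gives $\sum_{k\in\cC}\|\Theta_k(w-w_*)\|^2\le\theta m\mu/8$. Thus at least half of $\cC$ has $\|\Theta_kw_*\|^2\ge\theta\mu/4$. After restriction to $\cZ$, there is therefore a set $\cC'\subset\cC$ of $m'$ panels that are $(\mu,\theta')$-aligned with $w_*/\|w_*\|$. Since $\mu\gg\sqrt n$, the final dimension satisfies $\mu\ge\ell^{10}\sqrt{nd}$.

\emph{Neighbours.} Now w.o.p.\ $\cC'\subset\cI$, and $\tr S_k\le5\mu$ for all $k\in\cI$. For a fixed symmetric matrix $A$, direct calculation gives
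\[
\operatorname{Var}\langle A,\hS_k\rangle=4\tr(AS_kA)+2n\|A\|_F^2,\qquad
\E\hS_k^2=S_k^2+(d+2)S_k+\{\tr S_k+n(d+1)\}I .
\]
Conditioning on one of the two copies, we find that for $j,k\in\cI$ the statistic $\langle\hS_j',\hS_k''\rangle$ has mean $\langle S_j,S_k\rangle$ and variance at most
\[
C(\mu^3+nd\mu^2+n^2d^2)\le C\ell^{-10}\mu^4 .
\]
A polynomial of degree four in Gaussian variables deviates from its mean by more than $x\ge2$ standard deviations with probability at most $e^{-c\sqrt x}$ (Janson, 1997, Theorem 6.7). Take $x=\ell^4$. W.o.p.\ all these statistics are within $C\mu^2/\ell$ of their means.

For $j,k\in\cC'$ the numbers $\langle S_j,S_k\rangle/\mu^2$ lie in $[0,1]$. Their average is $\|m'^{-1}\sum_{k\in\cC'}S_k\|_F^2/\mu^2\ge\theta'^2$. So at least $\theta'^2m'/2$ indices $j\in\cC'$ have row average at least $\theta'^2/2$. Fix such a $j$. At least $h$ entries in its row are at least $\theta'^2/4$. Consequently $\langle S_j,S_k\rangle\ge\theta'^2\mu^2/5$ for every $k\in\cB_j$.

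Put $M=h^{-1}\sum_{k\in\cB_j}S_k$, so that $\tr M\le5\mu$. Let $P$ and $P^\perp$ project onto $\cU_j$ and its complement in $\cZ$. Apply Lemma~\ref{le:conc} to the stack $\cB_j$ with $t=d+\ell^2$. Here $\tau/h=o(\mu)$, and hence
\[
\|P^\perp MP^\perp\|\le15\mu/q+4\tau/h\le16\mu/q .
\]
Therefore
\[
\frac{\theta'\mu}{\sqrt5}\le\|\Theta_jM^{1/2}\|_F\le\sqrt{5\mu}\,\|\Theta_jP\|_F+\frac{4\mu}{\sqrt q}.
\]
By the choice of $q$, this gives $\|\Theta_jP\|_F^2\ge\theta'^2\mu/100=c_1\mu$. The number of such $j$ is at least $\theta^2m/64$.
\end{proof}

We now prove the proposition. Let $\cC_0$ be the aligned set. Suppose that $\|P_{\cV_k}w\|<\sqrt\theta/2$ for all $k$ at the start of iteration $i$. For $k\in\cC_0$,
\[
\|\Theta_kP^\perp_{\cV_k}w\|\ge\sqrt{\theta\mu}-\sqrt\mu\,\|P_{\cV_k}w\|\ge\sqrt{\theta\mu}/2 .
\]
The deflated panels in $\cC_0$ are thus $(\mu,\theta/4)$-aligned with $w$.

Suppose that we have a set $\cC_i\subset\cC_0$ of size $\lceil c_\theta^im\rceil$. The number of iterations is bounded, so \eqref{eq:E} or \eqref{eq:P} also holds for this size. Conditionally on the past, Lemma~\ref{le:ext} gives w.o.p.\ a subset $\cC_{i+1}\subset\cC_i$ of size $\lceil c_\theta^{i+1}m\rceil$ on which
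\[
\|\Theta_kP^\perp_{\cV_k}\|_F^2-\|\Theta_kP^\perp_{\cV_k+\cU_k}\|_F^2\ge\|\Theta_kP^\perp_{\cV_k}P_{\cU_k}\|_F^2\ge c_\theta\mu .
\]
If this happened in every iteration, a member of the last set would lose more than $\mu\ge\|\Theta_k\|_F^2$ in total, which is impossible. So w.o.p.\ some $\cV_k$ reaches $\|P_{\cV_k}w\|\ge\sqrt\theta/2$, and this persists as $\cV_k$ grows. Each iteration adds a bounded number of dimensions. \qed

\subsection{Proofs of Theorem~\ref{th:stat}(a) and Theorem~\ref{th:poly}}

The polynomial-time version uses polynomially many matrix products and eigendecompositions. Passing to copies divides $\lambda$ and $\lambda_0$ by $O(\ell^2)$. We keep the same symbols, so that now $\lambda\ge\lambda_0\gtrsim1$. It suffices to prove the bounds w.o.p., since $\cD^2\le1$ and $\sigma_0^2\ge N^{-2C_0}$.

For the current estimate, put
\[
e=\|P_{\hU}^\perp P_0\|,\qquad x=\sigma_0^2\|\Theta_0P_{\hU}^\perp\|_F^2 .
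\]
Then $\cD^2\le e^2\le x\le sC_0e^2$. By Lemma~\ref{le:val}, initially $x\lesssim N\sigma_0^2$. Since $\operatorname{span}(\hU)$ is always a candidate, each round satisfies
\begin{equation}\label{eq:safe}
x_{\rm new}\le(1+\ell^{-2})x+\ell^C\sigma_0^2 .
\end{equation}
Hence the final estimate also has $x\lesssim N\sigma_0^2$.

Let $\chi=\varepsilon^2+N\sigma^2/m+\sigma_0^2$, with $\beta\sqrt N\sigma^2$ added for $\hU_{\rm poly}$. It remains to show that the final $\cD^2$ is $\lesssim\chi$, and we may assume $\chi\ll1$. Choose a unit vector $u\in\cM_0$ with $\|P_{\hU}^\perp u\|=e$, and put $w=P_{\hU}^\perp u/e$.

\medskip\noindent
\textbf{Claim.} \emph{If $e^2\gg\chi$, then w.o.p.\ the round returns a subspace $\cV$ with $\|P_\cV w\|\ge\sqrt\theta/2$.}

\medskip
Granting the claim, write $\cW=\operatorname{span}(\hU)+\cV=\operatorname{span}(\hU)\oplus\cV'$, an orthogonal sum. Since $w\perp\hU$, we have $\|P_{\cV'}u\|=e\|P_\cW w\|\ge e\sqrt\theta/2$. Therefore
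\[
x-\sigma_0^2\|\Theta_0P_\cW^\perp\|_F^2=\sigma_0^2\|\Theta_0P_{\cV'}\|_F^2\ge\|P_{\cV'}u\|^2\ge\frac{\theta x}{4sC_0}.
\]
By Lemma~\ref{le:val}, there is a constant $C'$ such that $x_{\rm new}\le(1-c)x$ whenever $x\ge\ell^{C'}\chi$. By \eqref{eq:safe}, we have $x_{\rm new}\le3\ell^{C'}\chi$ otherwise. After $\lceil\ell^2\rceil$ rounds, $x\le3\ell^{C'}\chi$. It remains to prove the claim, which we do conditionally on the earlier rounds.

\medskip\noindent
\emph{Case 1: $e\ge\kappa/200$.} For $k\in\cA$ we have $\|P_kw\|\ge\langle w,P_ku\rangle\ge e-\varepsilon\ge\kappa/400$. Hence
\[
\|\Theta_kw\|^2\ge T\lambda(\kappa/400)^2,\qquad\|\Theta_k\|_F^2\le rC_0T\lambda .
\]
For $\theta$ small enough and a grid value $\mu$ of order $T\lambda$, all panels in $\cA$ are therefore $(\mu,\theta)$-aligned with $w$. Here $n=T$. From $\chi\ll1$ we get $T\lambda\gg N/m$, and then $(T\lambda)^2\gtrsim T\cdot T\lambda\gg TN/m$. This is \eqref{eq:E}. Adding \eqref{eq:thresh} gives \eqref{eq:P}. Proposition~\ref{pr:search} proves the claim.

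\medskip\noindent
\emph{Case 2: $e<\kappa/200$.} Fix $k\in\cA$. We first note that there is an instrument with $r'=\operatorname{rank}\Theta_k$ and
\[
\eta:=\|P_k^\perp Q_k\|\le\kappa/100 .
\]
If $r=s$, take $Q_k=\hU$, for which $\eta\le e+\varepsilon$. If $T\lambda\gg N$, take the singular vectors, for which Lemma~\ref{le:val} gives $\eta^2\lesssim N\sigma^2\ll1$.

Next we compute the mean of $R_k$ in \eqref{eq:resid}. Let $O$ be an orthonormal basis for the column space of $\Theta_k$. Note that $T\lambda\gg1$. By \eqref{eq:gauss}, the smallest singular value of $O^\top XQ_k$ is at least $\sqrt{T\lambda}/4$, while
\[
\|P_O^\perp XQ_k\|\lesssim\sqrt T\lesssim\sqrt{T\lambda}.
\]
So the smallest singular value of $O^\top\widehat F$ is $\gtrsim1$. The matrix $H=\Theta_k^\top\widehat F$ therefore has column space $\cM_k$ and smallest singular value $\gtrsim1/\sigma$.

We have $Q_k^\top X'^\top\widehat F=Q_k^\top H+G$, where $G$ is an $r'\times r'$ standard Gaussian matrix. Thus $\|G\|\lesssim1$ and $\|B_k\|\lesssim\sigma$. Choose a grid level $\rho\lesssim\sigma$ that is at least $\sigma$ and bounds all these $\|B_k\|$. Put
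\[
\Xi=H(Q_k^\top H)^{-1},\qquad\Delta_k=P_k^\perp\hU .
\]
Then $\|\Xi\|\le2$ and $\Xi Q_k^\top P_k=P_k$. Also $HB_k=\Xi(Q_k^\top\hU-GB_k)$. Given $X$ and $X'$, the mean of $R_k$ is therefore
\begin{equation}\label{eq:mean}
\bar R_k=\hU-HB_k=\Delta_k-\Xi Q_k^\top\Delta_k+\Xi GB_k .
\end{equation}
Here $\|\Delta_k\|\le e+\varepsilon$, the second term has norm at most $2\eta(e+\varepsilon)$, and the third has norm $\lesssim\sigma$. Since $e\gg\varepsilon+\sigma$, we obtain $\|\bar R_k\|_F\le2\sqrt s\,e$.

It remains to show alignment. Write $e=\sin\phi$. The vector $u$ is a principal vector of $\cM_0$ with respect to $\operatorname{span}(\hU)$. So there are unit vectors $y\in\R^s$ and $w'\perp\cM_0$ with
\[
\hU y=u\cos\phi+w'\sin\phi,\qquad w=u\sin\phi-w'\cos\phi .
\]
As $\|P_k^\perp u\|\le\varepsilon$,
\[
-w^\top\Delta_ky\ge\cos\phi\,\sin\phi\,\|P_k^\perp w'\|^2-2\varepsilon .
\]
By Assumption~\ref{as:inf}, $\|P_k^\perp w'\|^2\ge\kappa/2$ for at least $\kappa m/2$ members of $\cA$. At least $\kappa m/(2r)$ of these have the same rank $r'$. For them, \eqref{eq:mean} gives
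\[
\|\bar R_k^\top w\|\ge\kappa e/4-2\varepsilon-2\eta(e+\varepsilon)-\ell^C\sigma\ge\kappa e/8 .
\]
Their residual panels have means $\bar R_k^\top/\rho$. They are $(\mu,\theta)$-aligned with $w$ for a grid value $\mu\in[4se^2/\rho^2,8se^2/\rho^2]$, provided $\theta\le\kappa^2/(512s)$. Here $n=s$ and $\mu\gtrsim e^2/\sigma^2$. Thus $e^2\gg\chi$ gives \eqref{eq:E} or \eqref{eq:P}, as appropriate. Conditionally on the instruments and on $X,X'$, Proposition~\ref{pr:search} proves the claim. \qed

\subsection{Proof of Theorem~\ref{th:stat}(b)}

Give the target and all nonzero sources $s-1$ known factors, whose loadings are the last $s-1$ coordinate vectors. Give each of them one further factor, known and orthogonal to these, with a unit loading direction in the remaining coordinates. Let all strengths equal $\lambda_0$ in the target and $\lambda$ in the sources. Changing that direction from $u$ to $u'$ contributes $\|u-u'\|^2/(2\sigma^2)$ to the Kullback--Leibler divergence in a source, and $\|u-u'\|^2/(2\sigma_0^2)$ in the target.

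Fix a unit vector $z$ in the remaining coordinates, and $e^{cN}$ unit vectors $\omega\perp z$ in those coordinates at mutual distance at least $1/2$. For $b\le1/2$ put $u_\omega=\sqrt{1-b^2}\,z+b\omega$. The corresponding loading spaces are at mutual distance $\cD\ge cb$. We use Fano's and Le Cam's inequalities (Tsybakov, 2009, Chapter 2). Sources not mentioned below have zero signal.
\begin{enumerate}
\item Let the target and $m$ sources have direction $u_\omega$. The divergences are at most $Cb^2m/\sigma^2$. Fano's inequality gives the lower bound $c\min\{1,N\sigma^2/m\}$.
\item Let $m$ sources have direction $z$, and let the target have direction $u_\omega$ with $b\le\varepsilon$. The divergences are at most $Cb^2/\sigma_0^2$. Fano's inequality gives $c\min\{1,\varepsilon^2,N\sigma_0^2\}$.
\item Let $m$ sources have direction $u_\omega$ and another $m$ have direction $u_{\omega'}$. Let the target have one of these two directions. Le Cam's inequality gives $c\min\{1,\sigma_0^2\}$.
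\end{enumerate}
All these signals belong to $\cP$, and in the first two constructions $\cA$ is known. The largest of the three bounds is at least $c\psi$. \qed

\subsection{Proof of Theorem~\ref{th:hard}}

In part (a), Theorem~\ref{th:stat}(b) already gives the lower bound $c\psi$. It therefore suffices to prove the lower bound $N^{-\delta/4}b^2$, where
\[
b^2=\min\{1,\ N^{-\delta/2}\beta\sqrt N\sigma^2\}.
\]
Suppose that this bound, or the bound in (b), fails for infinitely many $N$. We construct a test that contradicts Assumption~\ref{as:pc}.

Put $N'=N-s$. Let $n=1$ in (a) and $n=T-s+1$ in (b). Consider a $K\times n\times N'$ array with planted sizes
\[
p_1=\lfloor K^{1/2-\gamma}\rfloor,\qquad p_2=\lfloor n^{1/2-\gamma}\rfloor,\qquad p_3=\lfloor N'^{\,1/2-\gamma}\rfloor,
\]
where $\gamma>0$ is small in terms of $\delta$ and $C_0$. For $n=1$ this is an array of order two.

\medskip\noindent
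\emph{Step 1: Gaussian slices.} Let $\varphi$ be the standard normal density and $\varphi_1(x)=\varphi(x-1/\ell)$. Replace each one in the array by a draw from $\varphi_1$. Replace each zero by a draw from the density proportional to $(2\varphi-\varphi_1)_+$, using rejection sampling. Since $\int(\varphi_1-2\varphi)_+\le e^{-c\ell^2}$, a Bernoulli$(1/2)$ entry becomes standard normal up to total variation $Ce^{-c\ell^2}$. The total error over the array is $o(1)$.

Split the array into three copies, each consisting of $K$ slices of size $n\times N'$. Under the null hypothesis all slices are pure noise. Under the alternative, $p_1$ planted slices have mean $\sqrt{\mu_0}\,fw^\top$. Here $f$ and $w$ are the normalized indicators of the planted rows and columns, and $\mu_0=p_2p_3/(3\ell^2)$.

\medskip\noindent
\emph{Step 2: spreading the signal.} Let $J$ be the smallest power of two that is at least $\max\{1,4m/p_1\}$. Divide the slices of the first copy into groups of $J$, and mix each complete group by the normalized Sylvester--Hadamard matrix. The noise remains independent and standard Gaussian. Each column of this matrix has at least $J/2$ positive entries. So a group with exactly one planted slice yields at least $J/2$ slices with mean $\sqrt{\mu_0/J}\,fw^\top$.

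We have $Jp_1\le\max\{p_1,8m\}=o(K)$. By Markov's inequality, with probability $1-o(1)$ at least half of the planted slices are alone in complete groups. There are then at least $Jp_1/4\ge m$ slices with the mean just described; call them good. Since $1/J\ge K^{-\gamma}\beta/16$, for small $\gamma$
\begin{equation}\label{eq:budget}
\mu_0\ge\mu_0/J\ge N^{-\delta/4}\beta\sqrt{nN}.
\end{equation}

\medskip\noindent
\emph{Step 3: building the panels.} We can shrink a mean by any factor $a\le1$ through $Y\mapsto aY+\sqrt{1-a^2}\,E'$. The sources are made from the mixed slices. For each $j\le K$, we make a target from slice $j$ of the second copy.

In (a), shrink the sources so that good slices have mean $bw^\top/\sigma$. Shrink the target so that its mean is $bw^\top/\sigma_0$ when $j$ is planted. Both are possible by \eqref{eq:budget}, since $\sigma_0\ge\sigma$. Append one coordinate, with basis vector $z$, having mean $1/\sigma$ in the sources and $1/\sigma_0$ in the target. The good sources, and the target for planted $j$, now have a loading proportional to $z+bw$. Once padded to full length, they have strengths $(1+b^2)\lambda$ and $(1+b^2)\lambda_0$.

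In (b), the hypothesis and \eqref{eq:budget} give $2T\lambda\le\mu_0/J$. Shrink the sources so that good slices have mean $\sqrt{T\lambda}\,fw^\top$. For the target, shrink $\mu_0$ to $\frac32T\lambda_0$, apply a Haar rotation to the rows, and keep $T_0-s+1$ of them. Since $T_0\ge N^\delta$, for planted $j$ the target strength is $(\frac32+o_P(1))\lambda_0$.

In both cases, pad each panel to its full size with Gaussian noise. Then add $s-1$ known factors, by adding $\sqrt{T\lambda}$ (in the target, $\sqrt{T_0\lambda_0}$) to $s-1$ cells lying in distinct padding rows and columns. Under the alternative, let $j$ be the smallest planted index. With probability $1-o(1)$ the resulting signal belongs to $\cP$, with $m$ sources whose loading space is exactly that of the target.

\medskip\noindent
\emph{Step 4: the test.} Run $\hU$ on each of the $K$ data sets. In (a), record the first $N'$ coordinates of $P_{\hU}z$, normalized to unit length. In (b), record the first $N'$ coordinates of each column of $\hU$.

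Consider the alternative and the index $j$ above. In (a), Markov's inequality gives $\|P_{\hU}-P_0\|=o_P(b)$. The first $N'$ coordinates of $P_0z$ are $bw/(1+b^2)$, so the recorded vector has correlation $1-o_P(1)$ with $w$. In (b), we have $\|P_{\hU}^\perp w\|^2\le s\cD^2\le1/2$ with probability at least $3/4-o(1)$. In either case, with probability at least $3/4-o(1)$, some recorded vector $\widehat w$ satisfies $\|\widehat w\|\le1$ and $\langle\widehat w,w\rangle^2\ge1/(2s)$.

Multiply each slice of the third copy by each recorded vector, and reject if some entry exceeds $\ell$ in absolute value. The third copy is independent of the recorded vectors, given the planted sets. Under the null hypothesis there are polynomially many entries, each centred Gaussian with variance at most one. The rejection probability is then $o(1)$. Under the alternative, on the event above, a planted entry has mean of absolute value at least $\sqrt{p_3/(6s)}/\ell$, which exceeds a positive power of $N$. The test runs in polynomial time, and its error probabilities sum to at most $1/4+o(1)$. This contradicts Assumption~\ref{as:pc}. \qed

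\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Agterberg, J. (2026). Statistically and computationally optimal estimation and inference of common subspaces. arXiv:2606.06483.

Bai, J. and Ng, S. (2002). Determining the number of factors in approximate factor models. \emph{Econometrica} 70, 191--221.

Bai, J. and Ng, S. (2023). Approximate factor models with weaker loadings. \emph{J. Econometrics} 235, 1893--1916.

Berthet, Q. and Rigollet, P. (2013). Complexity theoretic lower bounds for sparse principal component detection. \emph{COLT}.

Brennan, M. and Bresler, G. (2020). Reducibility and statistical-computational gaps from secret leakage. \emph{COLT}.

Brennan, M., Bresler, G. and Huleihel, W. (2018). Reducibility and computational lower bounds for problems with planted sparse structure. \emph{COLT}.

Charikar, M., Steinhardt, J. and Valiant, G. (2017). Learning from untrusted data. \emph{STOC}.

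Davidson, K. and Szarek, S. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, 317--366.

Diakonikolas, I., Kane, D. and Stewart, A. (2018). List-decodable robust mean estimation and learning mixtures of spherical Gaussians. \emph{STOC}.

Du, H., Hu, H. and Lepsveridze, S. (2026). Optimal spectral algorithms for correlated two-view models in high dimensions. arXiv:2605.19364.

Duan, J., Pelger, M. and Xiong, R. (2024). Target PCA: transfer learning large dimensional panel data. \emph{J. Econometrics} 244.

Even, B., Giraud, C. and Verzelen, N. (2024). Computation-information gap in high-dimensional clustering. \emph{COLT}.

Frieze, A. and Kannan, R. (1999). Quick approximation to matrices and applications. \emph{Combinatorica} 19, 175--220.

He, Y., Liu, D., Sun, Y. and Wang, Y. (2025). TransPCA for large-dimensional factor analysis with weak factors: power enhancement via knowledge transfer. arXiv:2503.08397.

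Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.

Li, S., Cai, T. T. and Li, H. (2022). Transfer learning for high-dimensional linear regression: prediction, estimation and minimax optimality. \emph{J. R. Stat. Soc. B} 84, 149--173.

Li, Z., Qin, K., He, Y., Zhou, W. and Zhang, X. (2024). Knowledge transfer across multiple principal component analysis studies. arXiv:2403.07431.

Luo, Y. and Zhang, A. R. (2022). Tensor clustering with planted structures: statistical optimality and computational limits. \emph{Ann. Statist.} 50, 584--613.

Ma, Z., Gao, C., Ma, R. and Duan, R. (2026). Transfer learning for singular subspace estimation: minimax optimality and principal-angle penalization. arXiv:2612.12296.

Ma, Z. and Wu, Y. (2015). Computational barriers in minimax submatrix detection. \emph{Ann. Statist.} 43, 1089--1116.

Onatski, A. (2012). Asymptotics of the principal components estimator of large factor models with weakly influential factors. \emph{J. Econometrics} 168, 244--258.

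Song, X., Yang, Y. and Ma, C. (2026). Bias-corrected subspace intersection: minimax-optimal shared subspace estimation in multi-view data. arXiv:2609.05617.

Stock, J. H. and Watson, M. W. (2002). Forecasting using principal components from a large number of predictors. \emph{J. Amer. Statist. Assoc.} 97, 1167--1179.

Tian, Y., Gu, Y. and Feng, Y. (2023). Learning from similar linear representations: adaptivity, minimaxity, and robustness. arXiv:2303.17765.

Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

Vempala, S. and Wang, G. (2004). A spectral algorithm for learning mixture models. \emph{J. Comput. System Sci.} 68, 841--860.

Yang, X., Sen, S. and Lu, Y. M. (2026). Sharp spectral thresholds for multi-view spiked Wigner models. arXiv:2605.19894.

Yang, Y. and Ma, C. (2025). Estimating shared subspace with AJIVE: the power and limitation of multiple data matrices. arXiv:2501.09336.

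Zhang, A. and Xia, D. (2018). Tensor SVD: statistical and computational limits. \emph{IEEE Trans. Inform. Theory} 64, 7311--7338.
\par}

\end{document}
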